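\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\ve{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Periodic Orbits in a Gene Regulatory Network Model:\\ Oscillations Throughout the Range of Instability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A gene that is repressed by its own protein can oscillate because its products need time to diffuse across the cell. For a one-dimensional model of the Hes1 network, Chaplain, Ptashnyk and Sturrock found two Hopf bifurcations in the diffusion coefficient. Their result concerns one set of parameter values, locates the eigenvalues numerically, and gives periodic solutions only near the two critical values. We prove that a periodic solution exists for \emph{every} diffusion coefficient at which the steady state is unstable. This holds for all production rates, decay rates and Hill coefficients, in a range of cell geometries that includes theirs. We also determine exactly when instability occurs. In every geometry, oscillatory instability is possible if and only if the Hill coefficient exceeds one, and in some geometries the stability changes at least four times. No proof uses machine computation.
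\end{abstract}

\section{Introduction}

Negative feedback between a protein and its own mRNA is one of the simplest mechanisms by which a cell keeps time. The transcription factor Hes1 is a standard example, and its concentration oscillates in cultured cells \cite{Hirata}. A well-mixed model with these two species has no periodic solutions. Oscillations appear if one adds a third species, as in the work of Goodwin \cite{Goodwin} and Griffith \cite{Griffith}, or a time delay, as in that of Monk \cite{Monk}.

Sturrock et al.\ \cite{Sturrock} instead took into account that transcription and translation happen in different places. Chaplain, Ptashnyk and Sturrock \cite{CPS} analysed the one-dimensional version of this model. For one choice of all the other parameters, they obtained supercritical Hopf bifurcations at two values of the diffusion coefficient $D$, by solving the characteristic equation numerically. Their simulations show periodic solutions on the whole interval between these values, but their theorems are local. Related spatial models were explored by Macnamara and Chaplain \cite{MC} and by Rojas, Piro and Garcia \cite{RPG}, largely by computation. I know of no proof that periodic solutions exist away from the bifurcation points.

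For finite cyclic chains of reactions, instability does imply the existence of a periodic orbit \cite{HTW,MPS}. The spatial model is not such a chain, since translation is distributed over the cytoplasm. The global Hopf theorem \cite{AY} leaves open the possibility that the period tends to infinity along a branch. The model can be reduced to a Volterra equation, as Guidotti and Merino \cite{GM} did for a heat equation with point feedback. For Volterra equations whose kernel is the indicator of an interval, periodic solutions were found by Chow, Diekmann and Mallet-Paret \cite{CDM} for odd feedback, and by Griette and Herrera \cite{GH} without that symmetry. Here the kernel has unbounded support and the feedback is not odd.

Our main result, Theorem~\ref{main}, gives a periodic solution wherever the steady state is unstable. Its proof has two ingredients. First, the kernel preserves antiperiodic functions with one sign change per half period. This is a variation diminishing property in the sense of \cite{MSW,Karlin}, an idea applied to relay systems in \cite{TGC}. It has to be proved by hand here, because the transfer function has non-real zeros. Secondly, we deform only the odd harmonics of the problem. This allows a degree argument based on antiperiodic functions although the equation has no symmetry.

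Section~2 introduces the model and treats arbitrary geometries. Section~3 determines the unstable range and the Hopf points. Section~4 proves the main result.

\section{The Mathematical Model of the Hes1 Network}

The concentrations $m$ of mRNA and $p$ of protein satisfy
\begin{equation}\label{model}
\begin{aligned}
\partial_t m&=D\partial_x^2m+\alpha_m f(p)\,\delta^\ve(x)-\mu m,\\
\partial_t p&=D\partial_x^2p+\alpha_p\, g(x)\,m-\mu p
\end{aligned}
\qquad\text{in }(0,1),
\end{equation}
with zero-flux boundary conditions. The constants $D,\alpha_m,\alpha_p,\mu$ are positive, $f(p)=1/(1+p^h)$ with $h\ge1$, and $g$ is the indicator function of the cytoplasm $[l,1]$. The gene site $\delta^\ve$ is a continuous probability density supported in $[x_M-\ve,x_M+\ve]$. This support lies in a fixed compact interval $I\subset(0,l)$. We also allow $\ve=0$, in which case $\delta^0$ is the Dirac mass at $x_M$ and \eqref{model} is posed in the dual of $H^1(0,1)$. The values used in \cite{CPS} are
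\begin{equation}\label{values}
\alpha_m=1,\quad\alpha_p=2,\quad\mu=0.03,\quad h=5,\quad l=\tfrac12,\quad x_M=\tfrac1{10}.
\end{equation}

From now on $Dt$ is the time variable. After a rescaling of $m$, the constants enter only through
\[
\sigma=\mu/D,\qquad A=\alpha_m\alpha_p/\mu^2 .
\]
Let $\Gamma$ be the Neumann heat kernel and put $k(r,x,y)=\int_0^r\!\int_l^1\Gamma(r-r',x,z)\Gamma(r',z,y)\,dz\,dr'>0$. Bounded solutions defined for all time correspond to solutions of
\begin{equation}\label{volterra}
p(t,x)=A\sigma^2\int_0^\infty\!\!\int_I e^{-\sigma r}k(r,x,y)\,f(p(t-r,y))\,\delta^\ve(y)\,dy\,dr,\qquad x\in I .
\end{equation}
Write $\theta=\sqrt s$. The Green's function of $s-\partial_x^2$ is $\cosh(\theta x)\cosh(\theta(1-z))/(\theta\sinh\theta)$ for $x\le z$. Hence, for $x,y\in I$, the Laplace transform of $k$ is
\[
\cosh(\theta x)\cosh(\theta y)H_0(s),\qquad H_0(s)=\frac1{s\sinh^2\theta}\int_0^{1-l}\cosh^2(\theta z)\,dz .
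\]
It decays like $e^{-c|s|^{1/2}}$ in $\re s\ge0$. So $e^{-\sigma r}k$, extended by zero to $r<0$, is smooth on $\mathbb R\times I\times I$, and all its derivatives decay exponentially in $r$. We set $H(s)=\cosh^2(\theta x_M)H_0(s)$.

A steady state has the form $p^*_\ve=C\cosh(\sqrt\sigma x)$ on $I$. Equation \eqref{volterra} equates $C$ with a positive decreasing function of $C$. The steady state is therefore unique and analytic in $\sigma$, and it converges to $p_0^*$ as $\ve\to0$.

For $\re\lambda>-\sigma$ and $\theta=\sqrt{\sigma+\lambda}$, the eigenvalue problem reduces to $(1+T(\lambda))\psi=0$, where
\[
(T(\lambda)\psi)(x)=A\sigma^2H_0(\sigma+\lambda)\cosh(\theta x)\int_I\cosh(\theta y)\,|f'(p^*_\ve)|\,\psi\,\delta^\ve\,dy .
\]
This operator has rank one. The eigenvalues, with their algebraic multiplicities, are thus the zeros of the determinant $1+L_\ve(\lambda)$, where
\[
L_\ve(\lambda)=A\sigma^2H_0(\sigma+\lambda)\int_I\cosh^2(\theta y)\,|f'(p^*_\ve)|\,\delta^\ve\,dy .
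\]
We have $L_\ve\to L_0$ locally uniformly as $\ve\to0$, and $L_\ve(\lambda)\to0$ as $\lambda\to\infty$ in $\re\lambda\ge0$, uniformly in $\ve$. Both limits are locally uniform in $\sigma$. With $P=p_0^*(x_M)$,
\begin{equation}\label{kappa}
L_0(\lambda)=\kappa\,\frac{H(\sigma+\lambda)}{H(\sigma)},\qquad \kappa=\frac{hP^h}{1+P^h},\qquad P(1+P^h)=A\sigma^2H(\sigma).
\end{equation}
We call the steady state \emph{stable} if all eigenvalues have negative real part, and \emph{unstable} if one has positive real part.

\begin{theorem}\label{general}
Let $0<x_M<l<1$.
\begin{itemize}
\item[(a)] If $h=1$, every nonnegative solution converges to the steady state, for all $D$ and $\ve$.
\item[(b)] For $\ve=0$ the steady state is stable when $D$ is small enough or large enough.
\item[(c)] If $h>1$ and $A$ is large enough, it is unstable for some $D$ and all small $\ve\ge0$.
\item[(d)] If $l<1/2$ and $x_M$ is close to $l$, there are $A$, $h$ and $D_1<\dots<D_5$ such that, for all small $\ve\ge0$, it is stable at $D_1,D_3,D_5$ and unstable at $D_2,D_4$.
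\end{itemize}
\end{theorem}

\begin{proof}
(a) This is a small-gain argument, cf.\ \cite{AS}. A solution on $t\ge0$ satisfies \eqref{volterra}, with the integral taken over $0<r<t$, up to a term that tends to zero. Let $c\ge1$ be the upper limit as $t\to\infty$ of $\max_I\max\{p/p_\ve^*,\,p_\ve^*/p\}$. It is finite because $0<f\le1$. If $c>1$, then $f(p_\ve^*/c)<cf(p_\ve^*)$ and $f(cp_\ve^*)>f(p_\ve^*)/c$ on $I$, and \eqref{volterra} shows that the upper limit is less than $c$. So $c=1$, and the source term in \eqref{model} converges.

(b) The function $N(s)=s^2H(s)$ is bounded in $\re s\ge0$, vanishes at infinity, and has $N(0)=1-l$. Since $k>0$, for $\re\lambda\ge0$ we have
\begin{equation}\label{small}
|L_0(\lambda)|\le\kappa\le h\,(AN(\sigma))^h .
\end{equation}
This gives stability for large $\sigma$. Next, if $\lambda$ is an eigenvalue with $\re\lambda\ge0$, then $\zeta=1+\lambda/\sigma$ satisfies $\zeta^2=-\kappa N(\sigma\zeta)/N(\sigma)$. As $\sigma\to0$ such $\zeta$ stay bounded, and a limit point has both $\zeta^2\le0$ and $\re\zeta\ge1$. This is impossible. The argument is uniform for bounded $\kappa$.

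(c) Put $\Delta=l-x_M$. As $\theta\to\infty$ in $|\arg\theta|\le\pi/4$,
\begin{equation}\label{asymp}
-\log H=2\Delta\theta+3\log\theta+\log 8+\eta(\theta),
\end{equation}
where $\eta$ and its derivatives are exponentially small. Therefore
\begin{equation}\label{delay}
H(\sigma+\zeta\sqrt\sigma/\Delta)/H(\sigma)\to e^{-\zeta}\qquad\text{as }\sigma\to\infty,
\end{equation}
locally uniformly in $\zeta\in\mathbb C$. The function $1+\kappa e^{-\zeta}$ vanishes at $\log\kappa+i\pi$. By Hurwitz's theorem we can fix $\sigma$ so large that there is instability for all $\kappa\in[\sqrt h,h]$. Now $\kappa\to h$ as $A\to\infty$, and instability persists for small $\ve$.

(d) In the limiting case $x_M=l$ we have $N'(0)/N(0)=-\frac23l(1-2l)<0$ and $N(\sigma)\sim\sqrt\sigma/8\to\infty$. So for $x_M$ close to $l$ there are $D_2<D_3<D_4$ and $A$ with $AN<1$ at $D_3$ and $AN>1$ at $D_2,D_4$. Let $h\to\infty$. At $D_3$, \eqref{small} gives stability. At $D_2$ and $D_4$ we have $P^h\ge\min\{1,AN-1\}$, so $\kappa\to\infty$.

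At these two values define $\sigma'$ by $\kappa H(\sigma')=H(\sigma)$, so that $\sigma'\to\infty$. By \eqref{delay} at $\sigma'$, the function $1+H(s)/H(\sigma')$ has a zero with $\re s=\sigma'+o(\sqrt{\sigma'})>\sigma$. This is instability. Finally, (b) supplies $D_1$ and $D_5$, and all five conclusions persist for small $\ve$.
\end{proof}

\section{Hopf Bifurcation Analysis}

In this section and the next we assume
\begin{equation}\label{geom}
l=\tfrac12,\qquad 0<x_M\le\tfrac1{10},
\end{equation}
and leave $\alpha_m,\alpha_p,\mu,h$ arbitrary. Put $x_j=(2j-1)/(2x_M)\ge10j-5$. Then
\begin{equation}\label{H}
\begin{gathered}
H(s)=\frac{\cosh^2(\theta x_M)\,(1+E)}{4s^2E^2},\\
E=\frac{\sinh\theta}\theta=\prod_{n\ge1}\Big(1+\frac s{\pi^2n^2}\Big),\qquad \cosh(\theta x_M)=\prod_{j\ge1}\Big(1+\frac s{\pi^2x_j^2}\Big).
\end{gathered}
\end{equation}
Since $|E|>1$ for $\re s\ge0$, $s\ne0$, the function $H$ has no zeros there.

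\begin{lemma}\label{mono}
For $\sigma>0$, the continuous argument of $H(\sigma+i\omega)$ has negative derivative for $\omega\ge0$, and the modulus has negative derivative for $\omega>0$.
\end{lemma}

\begin{proof}
The two derivatives have the signs of $-\re\chi$ and $\im\chi$, where
\[
\chi=-\frac{H'}H=\frac2s+S+\frac S{1+E}-Z,
\]
\[
S=\sum_n\frac1{s+\pi^2n^2}=\frac{\theta\coth\theta-1}{2s},\qquad Z=\sum_j\frac2{s+\pi^2x_j^2}=\frac{x_M\tanh(\theta x_M)}\theta .
\]
The function $\chi-2/s$ is bounded in $\re s\ge0$ and real on the real axis. Apply the Phragm\'en--Lindel\"of principle to $\re(\chi-2/s)$ in the half-plane and to $\im\chi$ in the first quadrant. It then suffices to show that $\re\chi>0>\im\chi$ at $s=i\omega$, $\omega>0$.

Let $y=\sqrt{2\omega}$. We have $|E|^2=\sum_{n\ge0}2\cdot4^n\omega^{2n}/(4n+2)!$ and $\re E=\sum_{n\ge0}(-1)^n\omega^{2n}/(4n+1)!$. Since $4^n\ge4n+2$ for $n\ge2$,
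\[
|1+E|^2\ge4-\frac{\omega^2}{180}+\frac{\omega^4}{70000}.
\]
Hence $|1+E|\ge1.85$ and $|1+E|>\omega/12$ for all $\omega$, and $|1+E|\ge3$ for $\omega\ge30$. Moreover,
\[
\re S=\frac{\sinh y-\sin y}{2y(\cosh y-\cos y)},\qquad \re S+\im S=\frac1{y^2}-\frac{\sin y}{y(\cosh y-\cos y)}\ge0 .
\]
As $\im S\le0$, it follows that $|S|\le\sqrt2\re S$.

Let $\omega\ge30$. Then $\re S\ge0.99/(2y)$. With $u=x_My$ we have $|\tanh(\theta x_M)|^2=(\cosh u-\cos u)/(\cosh u+\cos u)\le7/3$. So $|Z|\le0.23/y\le\frac12\re S$, and $\re\chi\ge(1-\frac{\sqrt2}3-\frac12)\re S>0$.

Let $\omega\le30$. The series for $S$ shows that $\re S$ decreases in $\omega$, so $\re S>0.06$. Also $|Z|\le x_M^2\le0.01$. Hence $\re\chi\ge0.06(1-\sqrt2/1.85)-0.01>0$.

Finally, $\im(S-Z)\le0$, as one sees by comparing the $j$th term of $Z$ with the terms $n=2j-1,2j$ of $S$. Since $|S|\le1/6$, we get $\im\chi\le-2/\omega+1/(6|1+E|)<0$.
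\end{proof}

By \eqref{asymp} the argument decreases from $0$ to $-\infty$. Let $\omega_c(\sigma)<\omega_+(\sigma)$ be the frequencies at which it equals $-\pi$ and $-2\pi$. Put
\[
\kappa_c(\sigma)=\frac{H(\sigma)}{|H(\sigma+i\omega_c)|}>1,\qquad \Psi(\kappa)=\frac h{h-\kappa}\Big(\frac\kappa{h-\kappa}\Big)^{1/h},\qquad A_*=\inf_{\{\sigma:\,\kappa_c(\sigma)<h\}}\frac{\Psi(\kappa_c(\sigma))}{\sigma^2H(\sigma)} .
\]

Fix any range $D\in[d_1,d_2]\subset(0,\infty)$. Choose $\Omega>\max\omega_+$ such that $|L_\ve(\lambda)|<1$ for $\re\lambda\ge0$, $|\lambda|\ge\Omega$. By Lemma~\ref{mono} and the convergence $L_\ve\to L_0$, the following holds for all small $\ve\ge0$, uniformly in $D$.
\begin{itemize}
\item[(M)] The argument of $L_\ve(i\omega)$ has negative derivative on $[0,\Omega]$. It equals $-\pi$ at a point $\omega_\ve\in(\omega_c/2,\omega_+)$ and exceeds $-3\pi$ at $\omega_+$. The modulus is strictly decreasing on $[\omega_\ve,\Omega]$.
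\end{itemize}
Define $\rho_\ve(D)=|L_\ve(i\omega_\ve)|$. This function is analytic in $D$, and it converges to $\rho_0=\kappa/\kappa_c$ as $\ve\to0$.

\begin{theorem}\label{hopf}
Assume \eqref{geom}, and let $\ve\ge0$ be small enough for {\rm(M)} to hold.
\begin{itemize}
\item[(a)] The steady state is stable if $\rho_\ve<1$ and unstable if $\rho_\ve>1$. If $\rho_\ve=1$, the only eigenvalues with $\re\lambda\ge0$ are the simple pair $\pm i\omega_\ve$.
\item[(b)] A Hopf bifurcation occurs at every $D$ at which $\rho_\ve-1$ changes sign.
\item[(c)] The set $\mathcal U=\{D>0:\rho_0(D)>1\}$ is a finite union of open intervals with compact closure in $(0,\infty)$. It is nonempty if and only if $h>1$ and $A>A_*$, and $A_*$ is finite for every $h>1$. When $\mathcal U\neq\emptyset$, there are at least two Hopf bifurcations for every small $\ve\ge0$.
\item[(d)] There is $h_0>1$, depending only on $x_M$, such that $\mathcal U$ is a single interval whenever $1<h<h_0$ and $A>A_*$.
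\end{itemize}
\end{theorem}

\begin{proof}
(a) Follow the zeros of $1+cL_\ve$ in $\re\lambda\ge0$ as $c$ increases from $0$ to $1$. They lie in $|\lambda|<\Omega$, and there are none for small $c$. By (M), the first imaginary zeros occur at $c=1/\rho_\ve$ and are exactly $\pm i\omega_\ve$. On the imaginary axis, $\re(L_\ve'/L_\ve)$ is the derivative of the argument, which is negative. So every imaginary zero is simple, and it moves to the right because $d\lambda/dc=-L_\ve/(cL_\ve')$.

(b) By (a), the real part of the critical pair changes sign. Reduce to the two-dimensional centre manifold \cite[Ch.~6]{Henry}. In polar coordinates the return map is $R\mapsto R\,\Pi(R,D)$, where $\Pi$ is continuous and $\Pi(0,D)-1$ has the sign of that real part. For each small $R>0$, the intermediate value theorem gives a value $D(R)$ with $\Pi=1$, and so a periodic orbit. These values tend to the critical one as $R\to0$.

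(c) By Theorem~\ref{general}(b), $\rho_0<1$ for small and for large $D$. Being analytic, $\rho_0-1$ has finitely many zeros. By \eqref{kappa}, $A\sigma^2H(\sigma)=\Psi(\kappa)$, and $\Psi$ is increasing on $(0,h)$. So $\kappa>\kappa_c$ if and only if $\kappa_c<h$ and $A\sigma^2H(\sigma)>\Psi(\kappa_c)$. Theorem~\ref{general}(c) shows that $A_*<\infty$ for $h>1$.

If $\mathcal U\neq\emptyset$, take $d_1,d_2$ on either side of it with $\rho_0<1$. For small $\ve$, the analytic function $\rho_\ve-1$ then changes sign at least twice.

(d) Put $\vartheta=\sqrt\sigma$ and $\sqrt{\sigma+i\omega_c}=\xi+i\beta$, so that $\xi=(\vartheta^2+\beta^2)^{1/2}$. By \eqref{asymp},
\[
2\Delta\beta+3\arctan(\beta/\xi)+\im\eta(\xi+i\beta)=\pi .
\]
By the implicit function theorem, $\beta$ is a smooth function of $1/\vartheta$ up to $1/\vartheta=0$, where $\beta=\pi/(2\Delta)$. By \eqref{asymp} again, $\log\kappa_c$ is also smooth in $1/\vartheta$ and equals $\pi^2/(4\Delta\vartheta)+O(\vartheta^{-2})$.

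Hence there is $\vartheta_0$ beyond which $\log\kappa_c$ is decreasing and convex in $\vartheta$, and $\log(\sigma^2H)=\log(\vartheta/8)-2\Delta\vartheta-\eta(\vartheta)$ is strictly concave. The proof of Theorem~\ref{general}(b) shows that $\kappa_c\to\infty$ as $\sigma\to0$. So $h_0=\inf_{\vartheta\le\vartheta_0}\kappa_c>1$. For $1<h<h_0$, the set $\{\kappa_c<h\}$ is a half-line in $\vartheta>\vartheta_0$. Since $\log\Psi(e^x)$ is convex and increasing in $x$, the function $\log(\sigma^2H/\Psi(\kappa_c))$ is concave on this half-line. Its superlevel sets are intervals.
\end{proof}

\begin{remark}
For the values \eqref{values}, one evaluation shows that $\mathcal U\ne\emptyset$. Take $\theta=6+2.5i$, so that $\sigma=29.75$ and $D\approx10^{-3}$. Formula \eqref{H} gives the argument $-3.44$ and the ratio $|H(\theta^2)|/H(\sigma)=0.33$, to two decimals. By Lemma~\ref{mono}, $\kappa_c<3.1$. On the other hand $A\sigma^2H(\sigma)>35$, so $P>1.7$ and $\kappa>4.6$.
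\end{remark}

\section{Periodic Solutions Throughout the Unstable Range}

\begin{theorem}\label{main}
Assume \eqref{geom}. Let $h>1$ and $\alpha_m,\alpha_p,\mu>0$ be arbitrary, and let $0<d_1<d_2$. There is $\ve_0>0$ with the following property. For every $\ve\in[0,\ve_0]$ and every $D\in[d_1,d_2]$ at which the steady state is unstable, \eqref{model} has a positive periodic solution that is not constant in time. Its period is bounded independently of $D$ and $\ve$.
\end{theorem}

In particular, for $\ve=0$ there is a periodic solution for every $D\in\mathcal U$. For $\ve>0$ the result holds right up to the Hopf points.

Call $w\in L^2_{\rm loc}(\mathbb R)$ \emph{slow}, with half period $\tau$, if $w\ne0$, $w(t+\tau)=-w(t)$, and $w\ge0$ on some interval of length $\tau$. An $L^2_{\rm loc}$ limit of slow functions with the same half period is slow or zero. If $w$ is slow and $w\ge0$ on $(0,\tau)$, then
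\begin{equation}\label{first}
\im\int_0^\tau w(t)e^{-i\pi t/\tau}\,dt<0 .
\end{equation}
Let $k_\sigma(r)=e^{-\sigma r}k(r,x_M,x_M)$. The key fact is Theorem~\ref{slow}, proved below: if $w$ is slow, then $k_\sigma*w$ is slow and has only simple zeros.

\begin{proof}[Proof of Theorem~\ref{main}]
Extend $f$ by $f(p)=1$ for $p<0$. Then $f\in C^1(\mathbb R)$, $0<f\le1$, and $-M\le f'\le0$ for some $M$. All constants below are uniform for $D\in[d_1,d_2]$.

\emph{Step 1: a scalar linear equation.} Let $M_1=M\max A\sigma^2$. Suppose that $v$ is slow with half period $\tau$ and that
\begin{equation}\label{scalar}
v=-k_\sigma*(\gamma v),\qquad 0\le\gamma\le M_1,\qquad \gamma(t+\tau)=\gamma(t).
\end{equation}
Then $\gamma v$ is slow, so $v$ has simple zeros by Theorem~\ref{slow}. Translate so that $v\ge0$ on $[0,\tau]$. Inequality \eqref{first} holds for both $v$ and $\gamma v$, and the ratio of the two integrals is $-H(\sigma+i\pi/\tau)$. So $H(\sigma+i\pi/\tau)$ is not a positive number, and $\pi/\tau\ne\omega_+$.

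We claim that $\tau$ is bounded. Normalise $\max|v|=1$, put $b(t)=M_1\int_t^\infty k_\sigma$, and choose $t_1$ with $b(t_1)\le1/2$. Since $k_\sigma\ge0$, equation \eqref{scalar} gives $0\le v(t)\le b(t)$ on $[0,\tau]$. For $t\ge\tau$, splitting the past at $\tau/2$ and $\tau$ gives
\[
|v(t)|\le(1+b(0))\,b(\tau/2)+M_1\|k_\sigma\|_\infty\int_\tau^t|v| .
\]
If $\tau$ is large, Gronwall's inequality yields $|v|\le1/2$ on $[\tau,\tau+t_1]$, and hence on $[0,t_1]$. Then $|v|\le1/2$ everywhere, a contradiction. We can therefore fix $\omega_-\in(0,\min\omega_c/2)$ such that $\pi/\tau>\omega_-$ for every such $v$.

\emph{Step 2: a priori estimates for small $\ve$.} Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and define
\[
(\mathcal K_\omega w)(t,x)=A\sigma^2\int_0^\infty\!\!\int_Ie^{-\sigma r}k(r,x,y)\,w(t-\omega r,y)\,\delta^\ve(y)\,dy\,dr .
\]
This operator maps $C(\mathbb T\times I)$ into $C^2(\mathbb T\times I)$ and depends smoothly on $\omega$. Its norm is bounded uniformly in $\ve$ and $\omega\in[\omega_-,\omega_+]$. By \eqref{volterra}, a solution of $u=\mathcal K_\omega f(u)$ gives a positive $2\pi/\omega$-periodic solution of the rescaled system.

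Let $X_+$ and $X_-$ be the subspaces of $C^1(\mathbb T\times I)$ defined by $w(t+\pi,x)=\pm w(t,x)$. Both are invariant under $\mathcal K_\omega$. Write $\phi_n(x)$ for the $n$th Fourier coefficient of $\phi$ in $t$. Let $\mathcal O$ be the open set of $\phi\in X_-$ such that $\phi(\cdot,x_M)$ has exactly two zeros in $\mathbb T$, both simple.

We claim that there are $\ve_0>0$ and $C$ with the following property. Let $\ve\le\ve_0$ and $\omega\in[\omega_-,\omega_+]$. Let $\gamma\in C(\mathbb T\times I)$ be $\pi$-periodic in $t$, with $0\le\gamma\le M$. Then
\begin{equation}\label{apriori}
\phi\in\overline{\mathcal O},\ \ \phi=-\mathcal K_\omega(\gamma\phi),\ \ \phi_1(x_M)=1
\quad\Longrightarrow\quad
\phi\in\mathcal O,\ \ \|\phi\|_{C^1}<C,\ \ \omega_-<\omega<\omega_+ .
\end{equation}

Otherwise, take counterexamples $\phi^j,\gamma^j,\omega_j,\sigma_j$ with $\ve_j\to0$ and $C=j$. The functions $\psi^j=\phi^j/\|\phi^j\|_{C^1}$ are bounded in $C^2$. Along a subsequence, $\psi^j\to\psi\ne0$ in $C^1$, the parameters converge, and $\int\gamma^j\delta^{\ve_j}dy$ converges weak-$*$ in $L^\infty(\mathbb T)$ to some $\gamma$. In the limit $\psi=-\mathcal K_\omega(\gamma\psi)$ with $\ve=0$.

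The right side of this equation depends only on $\psi(\cdot,x_M)$, which is therefore nonzero and slow. So $v(t)=\psi(\omega t,x_M)$ solves an equation of the form \eqref{scalar}. By Step~1 and \eqref{first}, $\psi\in\mathcal O$, $\omega_-<\omega<\omega_+$ and $\psi_1(x_M)\ne0$. Since $\|\phi^j\|_{C^1}=1/|\psi^j_1(x_M)|$, the conclusion of \eqref{apriori} holds for large $j$. This proves the claim. We decrease $\ve_0$ so that (M) holds, and increase $C$ so that it exceeds the norm of $\mathcal K_\omega:C\to C^1$.

\emph{Step 3: deforming the odd harmonics.} Fix $\ve\le\ve_0$ and $D$ with $\rho_\ve>1$. Suppose, for a contradiction, that
\begin{equation}\label{none}
\text{for }\omega\in[\omega_-,\omega_+],\text{ the only solution of }u=\mathcal K_\omega f(u)\text{ is }p^*_\ve .
\end{equation}
For an amplitude $a\ge0$, consider the system
\begin{equation}\label{system}
\begin{aligned}
U-\tfrac12\mathcal K_\omega\big[f(U+a\phi)+f(U-a\phi)\big]&=0,\\
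\phi+c\,\mathcal K_\omega\big[\gamma(U,a\phi)\,\phi\big]&=0,\\
\phi_1(x_M)-1&=0,
\end{aligned}
\qquad\gamma(U,V)=-\frac12\int_{-1}^1f'(U+\zeta V)\,d\zeta .
\end{equation}
The unknowns are $(U,\phi,c+i\omega)\in X_+\times X_-\times\mathbb C$, in the bounded open set
\[
\mathcal W=\{\|U\|_{C^1}<C,\ \ \phi\in\mathcal O,\ \ \|\phi\|_{C^1}<C,\ \ 0<c<1,\ \ \omega_-<\omega<\omega_+\}.
\]
The function $\gamma(U,a\phi)$ is $\pi$-periodic and takes values in $[0,M]$. The left side of \eqref{system} is a compact perturbation of the identity, continuous in $a$.

By \eqref{apriori} and the bound on $f$, a solution on $\partial\mathcal W$ must have $c=0$ or $c=1$. The case $c=0$ forces $\phi=0$, which is impossible. If $c=1$ and $a>0$, add $a$ times the second equation to the first. This shows that $u=U+a\phi$ solves $u=\mathcal K_\omega f(u)$, contrary to \eqref{none}.

For $a=0$ the first equation is the \emph{undeformed} equation $U=\mathcal K_\omega f(U)$. So $U=p_\ve^*$ by \eqref{none}. The second equation becomes $(1+cT(in\omega))\phi_n=0$ for odd $n$. For $n=1$, (M) forces $\omega=\omega_\ve$ and $c=1/\rho_\ve<1$. Then $c|L_\ve(in\omega_\ve)|<1$ for $n\ge3$, so these modes vanish. Thus there is exactly one solution in $\overline{\mathcal W}$ for $a=0$, and it lies in $\mathcal W$.

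It follows that the Leray--Schauder degree of \eqref{system} on $\mathcal W$ is defined and independent of $a$. The second equation gives
\[
a\phi=\tfrac c2\,\mathcal K_\omega\big[f(U+a\phi)-f(U-a\phi)\big],
\]
so $a=|a\phi_1(x_M)|\le C$ for every solution. The degree is therefore zero.

\emph{Step 4: the degree at $a=0$.} First deform $\gamma(U,0)$ linearly to $\gamma(p_\ve^*,0)$. This does not change the solutions, since the first equation forces $U=p_\ve^*$. The last two equations now do not involve $U$, and they have a unique solution $(\phi,c,\omega)$. Next deform the first equation to $U=0$ through $U-\zeta\mathcal K_\omega f(U)=0$, $0\le\zeta\le1$. No solution meets $\partial\mathcal W$. So the degree equals the index of the solution of the last two equations.

Let $(\dot\phi,\dot c,\dot\omega)$ lie in the kernel of their linearisation. The modes $\dot\phi_n$ with $n\ne\pm1$ vanish as before. Applying the left eigenvector of $T(i\omega_\ve)$ to the mode $n=1$ gives
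\[
\dot c\,L_\ve(i\omega_\ve)+ic\,\dot\omega\,L_\ve'(i\omega_\ve)=0 .
\]
Since $\re(L_\ve'/L_\ve)\ne0$, we get $\dot\omega=\dot c=0$. Then $\dot\phi_1$ is a multiple of $\cosh(\theta x)$ that vanishes at $x_M$, so $\dot\phi=0$. The index is thus $\pm1$, which contradicts Step~3. Hence \eqref{none} is false, and there is a nonconstant solution with rescaled period at most $2\pi/\omega_-$.
\end{proof}

It remains to prove the property of the kernel used in Step~1.

\begin{theorem}\label{slow}
Assume \eqref{geom}, and let $\sigma,\tau>0$. If $w$ is slow with half period $\tau$, then $k_\sigma*w$ is slow and all its zeros are simple.
\end{theorem}

\begin{proof}
For a function $R(s)$, let $R[w]$ be obtained by multiplying the Fourier coefficient of $w$ at frequency $\omega$ by $R(\sigma+i\omega)$. Thus $k_\sigma*w=H[w]$. Call $R$ \emph{admissible} if $R[w]$ is slow whenever $w$ is. We shall write $H$ as a product of admissible factors.

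Put $q=e^{-\sigma\tau}$. If $R$ is the Laplace transform of $K$, then $R[w](t)=\int_0^\tau F(t-r)w(r)\,dr$, where $F(t+\tau)=-F(t)$ and
\[
F(t)=e^{-\sigma t}\,\Phi(t),\qquad\Phi(t)=\sum_{n\ge0}(-q)^nK(t+n\tau)\qquad(0<t<\tau).
\]

\emph{Step 1: if $F$ is positive and log-concave on an open interval of length $\tau$, then $R$ is admissible.} After translations, we may assume that this interval is $(0,\tau)$ and that $w\ge0$ on it. For $0<t<t'<\tau$ and almost every $r\in(0,\tau)$,
\[
F(t)F(t'-r)\ge F(t')F(t-r).
\]
For $r<t$ this is log-concavity. For $t<r<t'$ the left side is positive and the right side is negative. For $r>t'$ it is log-concavity again, after using antiperiodicity. Hence $R[w]/F$ is nondecreasing on $(0,\tau)$. Also $R[w]$ is continuous, with $R[w](0)<0<R[w](\tau)$. So $R[w]$ is slow.

\emph{Step 2: real poles and zeros.} By Step~1, $1/(s+b)$ is admissible for $b\ge0$. Now let
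\[
R=\frac{s+z}{(s+b_1)(s+b_2)},\qquad0<b_1<b_2\le z .
\]
Then $(b_2-b_1)\Phi(t)=J(b_1)e^{-b_1t}-J(b_2)e^{-b_2t}$, where $J(b)=(z-b)/(1+qe^{-b\tau})$. If $J(b_1)\ge J(b_2)$, then $e^{b_1t}\Phi$ is positive and concave on $(0,\tau)$, and $R$ is admissible. This holds under either of the conditions
\begin{equation}\label{cond}
z-b_1\ge2(z-b_2)\qquad\text{or}\qquad z\le4b_1 .
\end{equation}
The first is clearly sufficient. For the second we use
\begin{equation}\label{elem}
x/(e^x+1)<0.3\qquad(x\ge0).
\end{equation}
It gives $(z-b)\tau\,qe^{-b\tau}/(1+qe^{-b\tau})\le3b\tau/(e^{b\tau}+1)<1$ for $b\in[b_1,b_2]$, which means that $J'(b)<0$.

\emph{Step 3: the factor}
\[
R_0=\frac{1+1/E}{s^2(s+\pi^2)}
\]
\emph{is admissible.} This factor carries the non-real zeros of $H$. In this step we rescale time so that $E=\prod(1+s/n^2)$ and $R_0=(1+1/E)/(s^2(s+1))$.

Let $\varphi$ be the probability density with Laplace transform $\hat\varphi=\prod_{n\ge2}(1+s/n^2)^{-1}$. Since $\hat\varphi(-1)=2$, the measure $\varpi(dy)=\frac12e^y\varphi(y)\,dy$ is a probability measure. The kernel $K$ of $R_0$ has $K(0)=K'(0)=0$, and $\nu=K''$ satisfies
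\[
\hat\nu=\frac1{s+1}+\frac{\hat\varphi}{(s+1)^2},\qquad\nu(t)=\int_0^\infty e^{-t}\big[1+2(t-y)_+\big]\,\varpi(dy).
\]
We have $\Phi(0)=-q\Phi(\tau)$ and $\Phi'(0)=-q\Phi'(\tau)$, so $F\in C^1(\mathbb R)$. We shall prove that
\begin{equation}\label{three}
\Phi(0)<0,\qquad\Phi''>0,\qquad\Phi'(t)-\Phi'(r)\ge\frac{t-r}2\,\Phi''(t)\quad(0\le r<t\le\tau).
\end{equation}

Assume \eqref{three} for the moment. Then $\Phi$ has a unique zero $t_0\in(0,\tau)$. On $[0,t_0)$ the function $-\Phi$ is positive and concave. On $(t_0,\tau]$ we have $\Phi'>0$ and
\[
\Phi(t)=\int_{t_0}^t\Phi'(r)\,dr\le\int_0^\infty\Big(\Phi'(t)-\frac x2\Phi''(t)\Big)_+dx=\frac{\Phi'(t)^2}{\Phi''(t)} .
\]
So $|\Phi|$ is log-concave on both intervals. Since $F$ is $C^1$, it is positive and log-concave on $(t_0,t_0+\tau)$, and Step~1 applies.

To prove the first inequality in \eqref{three}, note that $\re\hat\nu(i\xi)\ge(1-|\hat\varphi(i\xi)|)/(1+\xi^2)>0$ for $\xi>0$. Fourier inversion gives $K(t)=\frac2\pi\int_0^\infty\re\hat\nu(i\xi)\,(1-\cos\xi t)\,\xi^{-2}\,d\xi$. Therefore
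\[
\Phi(0)=\frac2\pi\int_0^\infty\frac{\re\hat\nu(i\xi)}{\xi^2}\Big[\frac1{1+q}-\re\frac1{1+qe^{i\xi\tau}}\Big]d\xi<0,
\]
because the bracket is negative unless $e^{i\xi\tau}=1$.

The other two inequalities are linear in $\nu$. It is therefore enough to prove them for $\nu=e^{-t}[1+2(t-y)_+]$ with $y$ fixed. Write $y=j\tau+y'$, where $j\ge0$ is an integer and $0\le y'<\tau$, and put $Q=qe^{-\tau}$. Summing geometric series gives $(1+Q)\Phi''=Y:=e^{-t}B$ on $[0,\tau]$, where
\[
B(t)=1+2(-Q)^j\Big[(t-y')_++Q(y'-t)_+-\frac{Q\tau}{1+Q}\Big].
\]
By \eqref{elem}, $2Q\tau/(1+Q)<0.6$. The bracket lies between $-Q\tau/(1+Q)$ and $\tau/(1+Q)$. So $B>0.4$ for both parities of $j$, and $\Phi''>0$.

It remains to show that $\int_r^tY\ge\frac12(t-r)Y(t)$. If $B$ is concave on $[r,t]$, this follows from $\int_r^tY\ge e^{-t}\int_r^tB$. The only other case is that $j$ is even and $r<y'<t$. Put $x=t-y'$ and $x'=y'-r$, and normalise $Y(y')=1$. Then
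\[
Y(y'-\xi)\ge1+\xi\quad(0\le\xi\le x'),\qquad Y(y'+\xi)=e^{-\xi}(1+\beta\xi)\quad(0\le\xi\le x),
\]
where $0\le\beta\le2/0.4=5$. With $X=xe^{-x}\le1/e$, and using $e^{-\xi}\ge e^{-x}$, we obtain
\[
\int_r^tY-\frac{x+x'}2\,Y(t)\ge\frac{x'^2}2-x'\Big(\frac{Y(t)}2-1\Big)+\frac X2 .
\]
The right side is nonnegative if $(Y(t)/2-1)_+^2\le X$. Now $Y(t)\le1+5X$, so this is clear for $X\le1/5$. For $X>1/5$ it follows from $\frac14(5/e-1)^2<1/5$. This proves \eqref{three}.

\emph{Step 4: the product.} By \eqref{H},
\[
H=\frac{\pi^2}4\,R_0\,\prod_{j\ge1}\Big(1+\frac s{\pi^2x_j^2}\Big)^2\prod_{n\ge2}\Big(1+\frac s{\pi^2n^2}\Big)^{-1}.
\]
Let $n_j=\lfloor x_j\rfloor$. By \eqref{geom}, $n_j\ge5$ and $n_{j+1}-n_j\ge10$. Group one copy of the zero $z=\pi^2x_j^2$ with the poles of indices $n_j-3$ and $n_j$, and the other copy with those of indices $n_j-2$ and $n_j-1$. For $n\ge5$ we have
\[
(n+1)^2\le2n^2-(n-3)^2\qquad\text{and}\qquad(n+1)^2\le4(n-2)^2 .
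\]
So the two groups satisfy the first and the second condition in \eqref{cond}, respectively. No pole is used twice, and infinitely many remain.

Thus $H$ is $\frac{\pi^2}4R_0$ times a product of admissible factors, each equal to $1$ at $s=0$ and of modulus at most $1$ on $\re s\ge0$. Applied to $w$, the partial products converge in $L^2_{\rm loc}$ by dominated convergence. The limit is nonzero, by \eqref{first} and because $H$ has no zeros on $\re s=\sigma$. Hence $H$ is admissible, and it remains so when two unused poles $-b_1,-b_2$ are removed.

We may therefore write $H[w]=v_2$, where $v_2=(s+b_2)^{-1}[v_1]$, $v_1=(s+b_1)^{-1}[v_0]$, and $v_0$ is slow. Suppose that $v_1(t)=0$. By the monotonicity found in Step~1, $v_1$ does not change sign on $[t-\tau,t]$, and so $v_2(t)\ne0$. Since $v_2'+(\sigma+b_2)v_2=v_1$, every zero of $v_2$ is simple.
\end{proof}

\section{Discussion and Conclusions}

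In the geometry \eqref{geom}, the steady state is unstable exactly when $\rho_\ve>1$, and it is then always accompanied by a periodic solution. For the values \eqref{values}, the computations of \cite{CPS} identify the unstable range as $3.117\times10^{-4}<D<7.885\times10^{-3}$, approximately. Theorem~\ref{main} establishes the periodic solutions seen there in simulations on the whole of this range. It does not depend on those computations.

Theorem~\ref{general} shows that any degree of cooperativity is enough for instability, provided that production is strong compared with decay. The three-species Goodwin model, by contrast, needs $h>8$ \cite{Griffith}. The same theorem shows that two critical diffusion coefficients are not the general rule. A gene close to the membrane of a small nucleus can have two separate ranges of instability.

Several questions remain open. We have not proved that the periodic solution is unique or stable, and we have not determined the direction of bifurcation for general parameters. Under \eqref{geom}, we have shown that $\mathcal U$ is a single interval only for $h$ near $1$. Finally, Theorem~\ref{main} is restricted to \eqref{geom}. Its proof uses the geometry only through Lemma~\ref{mono} and Theorem~\ref{slow}, and so applies to any geometry for which these two statements hold.

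\end{document}
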